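\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}^1}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Bounded bicritical hyperbolic components]
{Boundedness of bicritical hyperbolic components via the Schwarz lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Epstein and of Nie and Pilgrim that a
hyperbolic component of bicritical rational maps with two attracting cycles,
neither of them a fixed point, is bounded in moduli space. The proof uses
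neither Berkovich space nor the Fatou--Shishikura inequality. It rests on the
Schwarz lemma and on the fact that an unbounded semi-algebraic function grows
faster than a logarithm.
\end{abstract}

\maketitle

\section{Introduction}

Fix $d\ge 2$. A rational map $f:\PP\to\PP$ of degree $d$ is called
\textit{bicritical} when it has just two critical points. The M\"obius
conjugacy classes of such maps form a moduli space $\mathcal{M}_d$, which
Milnor identified with $\C^2$ \cite[Corollary 1.3]{Milnor00}. The classes of
\textit{hyperbolic} maps, those whose critical orbits all tend to attracting
cycles, form an open subset, and its connected components are the
\textit{hyperbolic components}. Following \cite{NP}, we say that a component
has \textit{strict type D} if its maps have two distinct attracting cycles,
both of period at least two.

Our purpose is to give a simple proof of the following result. It is due to
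Epstein \cite{Epstein00} for $d=2$, and to Nie and Pilgrim
\cite[Theorem 1.1]{NP} in general.

\begin{theorem}\label{main}
Every hyperbolic component $\mathcal{H}\subset\mathcal{M}_d$ of strict type D
has compact closure in $\mathcal{M}_d$.
\end{theorem}

Here is the plan. We follow the reciprocal $\alpha\in\D$ of the multiplier of
a repelling fixed point. If $\mathcal{H}$ is unbounded, then along some
sequence $\alpha$ tends to a root of unity $\omega$, and direct estimates
confine it to the cusps
\[ 1-|\alpha|\le C|\alpha-\omega|^2 \]
between the unit circle and a horocycle. Within these cusps, the variation of
$1/(\alpha-\omega)$ along a path is at most a constant times its hyperbolic
length. Now deform the multipliers of the two attracting cycles to a standard
value. The Schwarz lemma gives $1/|\alpha-\omega|=O(\log(1/\sigma))$, where
$\sigma$ is the distance from these multipliers to $\{0\}\cup\partial\D$. All
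these quantities are semi-algebraic, so a logarithmic bound implies a constant
bound. This contradicts $\alpha\to\omega$.

The argument is related to the earlier proofs as follows.

First, both of those proofs extract a rescaling limit of an iterate, classify
the possible limits of the two cycles, and conclude with the
Fatou--Shishikura inequality and Epstein's refinement of it \cite{Epstein99}.
Nie and Pilgrim do this by extending to bicritical maps Kiwi's classification
of quadratic dynamics on Berkovich space \cite{Kiwi14}, and one of their cases
needs a second rescaling. The Schwarz lemma argument, which we believe is new
in this context, replaces all of this apart from one borderline case. In that
case the limit map is explicit, and the argument principle suffices.

Second, several ingredients are borrowed. Normal forms with a distinguished
fixed point are used in \cite{Epstein00,Kabelka10,Milnor00}. For $d=2$, the
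estimates of Lemmas \ref{second-fixed}--\ref{pair} are essentially in
\cite[Section 4]{Epstein00}, which builds on \cite{Milnor93}. The count in
Lemma \ref{pair} is the complex counterpart of one that Nie and Pilgrim obtain
from Rivera-Letelier's fixed point formula. The idea of exploiting
semi-algebraicity, a property they trace to Milnor \cite{Milnor12}, is also
theirs; they use it to select a degenerating holomorphic family. The
quasiconformal deformation of a multiplier goes back to Sullivan, Douady and
Hubbard (see \cite[Chapter 4]{BF}), and Lemma \ref{finite} adapts an argument
of McMullen \cite{McMullen87}. No result of \cite{Epstein00} or \cite{NP} is
assumed below.

Finally, the earlier proofs also describe the limiting dynamics of
degenerating maps in detail. Ours does not.

We mention some related results. Makienko \cite{Makienko00} gave criteria for
a hyperbolic component to be unbounded. Bounded components of quartic Newton
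maps were found by Nie and Pilgrim \cite{NP-Newton} and by Gao and Nie
\cite{GaoNie}. Dudko and Luo \cite{DudkoLuo} proved boundedness, in every
degree, for components of disjoint type whose Julia sets are Sierpi\'nski
carpets; Theorem \ref{main} makes no assumption on the Julia set. For recent
work on rescaling limits, see Favre and Gong \cite{FavreGong}.

\section{Dynamics of bicritical rational maps in normal form}

This section states the classical results that we quote, and then introduces
the family in which we compute.

\subsection*{Cycles and deformations}

\begin{theorem}[{\cite[Theorems 8.6, 19.1, 12.4]{Milnor06}}]\label{classical}
Let $f$ be a rational map of degree $d\ge2$.
\begin{enumerate}
\item Every attracting cycle of $f$ attracts a critical point.
\item If $f$ is hyperbolic, then each of its cycles is attracting or repelling.
\item If the multipliers $\rho_0,\dots,\rho_d$ of the fixed points all differ
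from $1$, then $\sum_j 1/(1-\rho_j)=1$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Ahlfors--Bers \cite{AB}]\label{AB}
Let $\nu$ be a measurable Beltrami form on $\PP$ with $\|\nu\|_\infty\le1$.
For each $\tau\in\D$ there is a unique quasiconformal homeomorphism
$\phi_\tau$ of $\PP$ that has Beltrami form $\tau\nu$ and fixes
$i,-i,\infty$. For each $z$, the map $\tau\mapsto\phi_\tau(z)$ is holomorphic.
\end{theorem}

If $\nu$ is invariant under a rational map $f$, then
$\phi_\tau\circ f\circ\phi_\tau^{-1}$ is again rational.

\subsection*{Semi-algebraic and constructible sets}
A subset of $\R^N$ is \textit{semi-algebraic} if it is a finite Boolean
combination of sets defined by polynomial inequalities, and a function is
semi-algebraic if its graph is. A subset of $\C^N$ is \textit{constructible}
if it is a finite Boolean combination of zero sets of complex polynomials. For
the first two statements below see \cite[Chapter 2]{BCR}, and for the third
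see \cite[Theorem 3.16]{Harris}.

\begin{theorem}\label{algebraic}\leavevmode
\begin{enumerate}
\item \textup{(Tarski--Seidenberg)} A set defined from polynomial inequalities
by finitely many Boolean operations and quantifiers over $\R$ is
semi-algebraic.
\item A semi-algebraic function $\Phi:(0,s_0)\to(0,\infty)$ is either bounded
near $0$, or satisfies $\Phi(s)\ge s^{-\gamma}$ near $0$ for some $\gamma>0$.
\item \textup{(Chevalley)} The image of a constructible subset of $\C^N$ under
a coordinate projection to $\C$ is finite or has finite complement.
\end{enumerate}
\end{theorem}

Statement (2) holds because, near $0$, the function $\Phi$ is a branch of an
algebraic curve and so is given by a Puiseux series.

\subsection*{A model map}
Define the rational map $G$ by $G(\cot\theta)=d\cot(d\theta)$. The coordinate
$w=(z+i)/(z-i)$ conjugates $G/d$ to $w\mapsto w^d$. Thus $G$ is bicritical of
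degree $d$, with critical points $\pm i$ and critical values $\pm di$. Its
finite poles form the set $T=\{\cot(\pi j/d):0<j<d\}\subset\R$. Expanding at
$\theta=\pi j/d$ and at $\theta=0$ gives the partial fraction decomposition
\[ G(z)=z-R(z),\qquad R(z)=\sum_{t\in T}\frac{1+t^2}{z-t}. \]
For example, $G(z)=z-1/z$ when $d=2$. From this formula we read off that
\begin{gather}
|\im G(z)|>|\im z|\quad\text{for } z\in\C\setminus\R, \label{imag}\\
G'(x)\in(1,\infty]\quad\text{for }x\in\R,\qquad
G'(z)=1+O(z^{-2})\quad\text{as }z\to\infty. \label{deriv}
\end{gather}

\subsection*{The normal form}
For $(\alpha,\beta)\in\C^*\times\C$ put
\[ f=f_{\alpha,\beta}=A\circ G,\qquad A(z)=\alpha(z+\beta). \]
A bicritical map of degree $d$ with critical points $\pm i$ is $G$ followed by
a M\"obius map. So the maps $f_{\alpha,\beta}$ are exactly those that, in
addition, fix $\infty$. The multiplier at $\infty$ is $1/\alpha$. Since
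$f=A-\alpha R$, induction gives
\begin{equation}\label{iterate}
f^l(z)=A^l(z)-\sum_{j=0}^{l-1}\alpha^{l-j}R(f^j(z)),\qquad
A^l(z)=\alpha^lz+\beta(\alpha+\dots+\alpha^l).
\end{equation}

\begin{lemma}\label{normal}
A bicritical map whose fixed points are all repelling is conjugate to some
$f_{\alpha,\beta}$ with $1/(d+2)\le|\alpha|<1$.
\end{lemma}

\begin{proof}
By Theorem \ref{classical}(3), some fixed point has a multiplier $\rho$ with
$|1-\rho|\le d+1$. Then $1<|\rho|\le d+2$. Move this point to $\infty$ and the
critical points to $\pm i$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Reduction to degenerating sequences}
Attracting cycles persist under perturbation, and a bicritical map has at most
two of them. So the two periods $m,n\ge2$ are constant on $\mathcal{H}$. Let
$W\subset\C^*\times\C$ be the open set of all $(\alpha,\beta)$ for which
$f_{\alpha,\beta}$ has two distinct attracting cycles of periods $m$ and $n$.
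By Theorem \ref{classical}, such a map is hyperbolic and all its other cycles
are repelling. In particular its fixed points are repelling, and
\[ |\alpha|<1\quad\text{on } W. \]

Call a sequence $(\alpha_k,\beta_k)\in W$ \textit{degenerating} if
$\beta_k\to\infty$ and $\alpha_k\to\omega$ for some $\omega\ne0$. Suppose that
a sequence in $\mathcal{H}$ leaves every compact subset of $\mathcal{M}_d$,
and represent it as in Lemma \ref{normal}. The class of $f_{\alpha,\beta}$
depends continuously on $(\alpha,\beta)\in\C^*\times\C$, so
$\beta_k\to\infty$, and a subsequence is degenerating. It therefore suffices
to show that there are no degenerating sequences.

In the next three lemmas we consider an arbitrary degenerating sequence and
suppress the index $k$. Limits are taken as $k\to\infty$.

\subsection{A second repelling fixed point}

\begin{lemma}\label{second-fixed}
If $\omega\ne1$, then $1-|\alpha|=O(|\beta|^{-2})$. In particular $|\omega|=1$
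in all cases.
\end{lemma}

\begin{proof}
The point $p=\alpha\beta/(1-\alpha)$ has modulus comparable to $|\beta|$, and
\[ f(z)-z=(\alpha-1)(z-p)-\alpha R(z). \]
Since $R\to0$ uniformly on $\{|z-p|\le1\}$, Rouch\'e's theorem gives a fixed
point $z$ in this disk for large $k$. It is repelling, so by \eqref{deriv} we
have $1<|\alpha G'(z)|\le|\alpha|+O(|\beta|^{-2})$.
\end{proof}

\subsection{Limits of one attracting cycle}
Let $z_j$, $j\in\Z/m\Z$, be the points of the attracting $m$-cycle, with
$f(z_j)=z_{j+1}$. They lie in $\C\setminus T$, because $\infty$ is fixed.
After passing to a subsequence, each $z_j$ has a limit $x_j\in\PP$. The
following lemma applies equally to the $n$-cycle.

\begin{lemma}\label{one-cycle}
The limit $\omega$ is a root of unity other than $1$. Moreover:
\begin{enumerate}
\item if every $x_j$ is $\infty$, then $\omega^m=1$;
\item otherwise, $\beta(\alpha-\omega)$ has a nonzero limit.
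\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that every $x_j$ is $\infty$. The differences $\Delta_j=z_{j+1}-z_j$
are nonzero since $m\ge2$, and
\[
\frac{\Delta_{j+1}}{\Delta_j}
=\alpha\Bigl(1+\sum_{t\in T}\frac{1+t^2}{(z_j-t)(z_{j+1}-t)}\Bigr)
\longrightarrow\omega .
\]
Dividing $\Delta_0+\dots+\Delta_{m-1}=0$ by $\Delta_0$ and passing to the
limit gives $1+\omega+\dots+\omega^{m-1}=0$. Hence $\omega\ne1$ and
$\omega^m=1$.

Now suppose that some $x_j$ is finite. If all the finite $x_j$ were real, then
by \eqref{deriv} and $|\omega|=1$ the modulus of the multiplier
$\alpha^m\prod_jG'(z_j)$ would tend to a limit in $(1,\infty]$. But the cycle
is attracting. So we may relabel so that $x_0$ is finite and not real, and
$|\im x_0|$ is maximal among the finite $x_j$. Let $l\ge1$ be least such that
$x_l$ is finite, and put $S(\alpha)=\alpha+\dots+\alpha^l$. Since
$R(z_j)\to0$ for $0<j<l$, formula \eqref{iterate} gives
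\[ z_l=\alpha^lG(z_0)+\beta S(\alpha)+o(1). \]
Thus $\beta S(\alpha)$ has a finite limit, which forces $S(\omega)=0$. Hence
$\omega\ne1$ and $\omega^l=1$, and that limit is $x_l-G(x_0)$. It is nonzero
by \eqref{imag} and the choice of $x_0$. As $\omega$ is a simple root of $S$,
statement (2) follows.
\end{proof}

\subsection{Two attracting cycles confine $\alpha$ to a cusp}

\begin{lemma}\label{pair}
The sequence $\beta(\alpha-\omega)$ does not tend to $0$.
\end{lemma}

\begin{proof}
Suppose it does, and let $q\ge2$ be the order of $\omega$. By Lemma
\ref{one-cycle}, along a subsequence all points of both cycles tend to
$\infty$, and $q$ divides both $m$ and $n$. Put $N=mn$. We will show that, for
large $k$, both cycles lie in a region where $F(z)=f^N(z)-z$ has only $q+1$
zeros. This is a contradiction, since $m+n\ge2q>q+1$.

For every $j\in\Z$ we have
$A^j(z)=\alpha^jz+\alpha\beta(1-\alpha^j)/(1-\alpha)$. So, locally uniformly
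on $\C$,
\begin{equation}\label{affine}
A^j\to\mathrm{id}\quad\text{if }q\mid j,\qquad
A^j\to\infty\quad\text{if }q\nmid j.
\end{equation}
As $z\to\infty$, the product $zR(z)$ tends to $a=\sum_{t\in T}(1+t^2)>0$. Fix
$r$, independent of $k$, so large that
\begin{equation}\label{radius}
\begin{aligned}
|R(z)|&\le 1/N &&\text{if } |z|\ge r-2,\\
\re\,(wR(z))&\ge a/2 &&\text{if } |w|=r \text{ and } |z-w|\le2.
\end{aligned}
\end{equation}
For $0\le l<q$ let $D_l$ be the disk $\{z:|A^l(z)|<r\}$, and let
$\Omega=\C\setminus\bigcup_lD_l$. Take $k$ large. By \eqref{affine} the disks
have disjoint closures. If $z$ is a point of either cycle, then
$A^l(z)=f^l(z)+o(1)\to\infty$ by \eqref{iterate}, so $z\in\Omega$.

Let $z\in\Omega$ and $0\le j\le N$. Write $j=j'+l$ with $q\mid j'$ and
$0\le l<q$. Then $|A^j(z)|\ge|\alpha|^{j'}r-|A^{j'}(0)|\ge r-1$. Induction on
$j$, using \eqref{iterate}, \eqref{radius} and $|\alpha|<1$, now gives
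\begin{equation}\label{shadow}
|f^j(z)-A^j(z)|\le j/N\le1\qquad(z\in\Omega,\ 0\le j\le N).
\end{equation}
Thus $F$ has no poles in $\Omega$, and $F(z)=(\alpha^N-1)z+O(1)$ as
$z\to\infty$. Since $\alpha^N\ne1$, the winding number of $F$ along a large
circle is $1$.

Next let $z\in\partial D_l$ and put $w=A^l(z)$, so that $|w|=r$. By
\eqref{affine} and \eqref{shadow}, the following hold uniformly in $z$:
\begin{itemize}
\item $A^N(z)-z=\alpha^{-l}(A^N(w)-w)\to0$;
\item if $j\not\equiv l\pmod q$, then $f^j(z)\to\infty$, so $R(f^j(z))\to0$;
\item if $j\equiv l\pmod q$, then $|f^j(z)-w|\le2$ and
$\alpha^{N-j}\to\omega^{-l}$.
\end{itemize}
Substituting in \eqref{iterate}, we obtain
\[
-\omega^l\,w\,F(z)=\sum_{\substack{0\le j<N\\ j\equiv l\ (\mathrm{mod}\ q)}}
wR(f^j(z))+o(1).
\]
By \eqref{radius} the right side has positive real part. As $w$ winds once
about $0$, the winding number of $F$ along $\partial D_l$ is $-1$. By the
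argument principle, $F$ has $1+q$ zeros in $\Omega$.
\end{proof}

The three lemmas combine into a uniform statement.

\begin{proposition}\label{cusp}
Suppose that $\alpha_k\to\omega$ along some degenerating sequence. Then there
is $B>1$ such that every $(\alpha,\beta)\in W$ with $|\alpha-\omega|\le1/B$
and $|\beta|\ge B$ satisfies
\[ |\beta|\,|\alpha-\omega|\ge 1/B\qquad\text{and}\qquad
1-|\alpha|\le B^3|\alpha-\omega|^2. \]
\end{proposition}

\begin{proof}
The second inequality follows from the first together with
$|\beta|^2(1-|\alpha|)\le B$. Suppose that one of these two fails somewhere
for each $B=2,3,\dots$. Then there is a degenerating sequence with the same
limit $\omega$ along which $\beta(\alpha-\omega)\to0$ or
$|\beta|^2(1-|\alpha|)\to\infty$. Lemma \ref{pair} excludes the first
possibility. Since $\omega\ne1$ by Lemma \ref{one-cycle}, Lemma
\ref{second-fixed} excludes the second.
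\end{proof}

\subsection{Deforming the attracting multipliers}
For a point of $W$, let $\lambda$ and $\mu$ be the multipliers of the two
attracting cycles, and put
\[ \sigma=\min\{|\lambda|,\,|\mu|,\,1-|\lambda|,\,1-|\mu|\}. \]
The set $W$ and the function $\sigma$ are semi-algebraic by Theorem
\ref{algebraic}(1). If $\sigma=0$, then $f^{mn}$ fixes $i$ or $-i$. These
analytic conditions on $(\alpha,\beta)$ both fail at $(1,0)$, by \eqref{imag}.
Hence $\sigma>0$ on a dense subset of $W$.

Let $Z\subset W$ be the set where $\lambda=\mu=1/e$.

\begin{lemma}\label{finite}
The coordinate $\alpha$ takes only finitely many values on $Z$.
\end{lemma}

\begin{proof}
Consider the quadruples $(\alpha,\beta,z,w)\in\C^*\times\C^3$ such that $z$
and $w$ lie on distinct cycles of $f_{\alpha,\beta}$, of exact periods $m$ and
$n$, both with multiplier $1/e$. They form a constructible set. Its projection
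to the $\alpha$-line is $\alpha(Z)$, which lies in $\D$ and so is finite by
Theorem \ref{algebraic}(3).
\end{proof}

\begin{lemma}\label{path}
Every $P\in W$ with $\sigma(P)>0$ is joined to $Z$ by a smooth path in $W$
along which
\[ \int\frac{|d\alpha|}{1-|\alpha|}\le\log\frac{25}{\sigma(P)^3}. \]
\end{lemma}

\begin{proof}
Let $f,\lambda,\mu,\sigma$ be those of $P$. Write $\lambda=e^{-L}$ with
$|\im L|\le\pi$. Then
\[ \re L\ge1-|\lambda|\ge\sigma,\qquad
|1+L|\le 1+\log(1/|\lambda|)+\pi\le5/\sigma. \]
In the logarithm of a linearizing coordinate at a point of the cycle, the
return map is translation by $-L$ on $\C/2\pi i\Z$. The real-linear map that
fixes $2\pi i$ and sends $L$ to $1$ has constant Beltrami coefficient
$c=(1-L)/(1+\overline L)$, and
\[ 1-|c|^2=\frac{4\re L}{|1+L|^2}\ge\frac{4\sigma^3}{25}. \]
Pull this coefficient back to an $f$-invariant Beltrami form on the basin of
the cycle. Do the same for the other cycle, and extend by zero. We get an
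$f$-invariant form $\nu$ whose norm $\kappa$ satisfies
$1-\kappa^2\ge4\sigma^3/25$. Straightening $\nu$ changes both multipliers to
$e^{-1}$.

If $\kappa=0$, then $P\in Z$. Otherwise apply Theorem \ref{AB} to
$\nu/\kappa$. For $\tau\in\D$, the rational map
$\phi_\tau\circ f\circ\phi_\tau^{-1}$ has critical points $\pm i$, fixes
$\infty$, and has attracting cycles of periods $m$ and $n$. So it equals
$f_{\alpha(\tau),\beta(\tau)}$ with $(\alpha(\tau),\beta(\tau))\in W$. Its
critical values
\[ \alpha(\tau)\bigl(\beta(\tau)\pm di\bigr)=\phi_\tau(f(\pm i)) \]
are holomorphic in $\tau$, and hence so are $\alpha(\tau)$ and $\beta(\tau)$.
The path given by $0\le\tau\le\kappa$ runs from $P$ to $Z$. The Schwarz--Pick
lemma, applied to $\alpha:\D\to\D$, gives
\[
\int\frac{|d\alpha|}{1-|\alpha|}\le\int\frac{2\,|d\alpha|}{1-|\alpha|^2}
\le\int_0^\kappa\frac{2\,d\tau}{1-\tau^2}
\le\log\frac{4}{1-\kappa^2}\le\log\frac{25}{\sigma^3}. \qedhere
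\]
\end{proof}

\subsection{There are no degenerating sequences}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $(\alpha_k,\beta_k)$ is a degenerating sequence, with
$\alpha_k\to\omega$. Take $B$ from Proposition \ref{cusp}, and put
\[
V=\{(\alpha,\beta)\in W:|\alpha-\omega|<B^{-2},\ |\beta|>B\},\qquad
u=\frac1{|\alpha-\omega|}.
\]
The function $u$ is continuous on $W$, because $|\omega|=1$. It is unbounded
on the open set $V$, because $V$ contains the tail of the sequence.

By the first inequality of Proposition \ref{cusp}, a boundary point of $V$ in
$W$ with $|\beta|=B$ has $|\alpha-\omega|\ge B^{-2}$. So $u=B^2$ on the whole
boundary of $V$ in $W$. By Lemma \ref{finite}, there is then a constant $C$
such that $u\le C$ both on this boundary and on $Z$. By the second inequality
of Proposition \ref{cusp}, on $V$ we have
\[ |du|\le\frac{|d\alpha|}{|\alpha-\omega|^2}
\le B^3\,\frac{|d\alpha|}{1-|\alpha|}. \]
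Given $P\in V$ with $\sigma(P)>0$, follow the path of Lemma \ref{path} until
it first leaves $V$ or reaches $Z$. Integrating along it gives
\[ u(P)\le C+B^3\log\frac{25}{\sigma(P)^3}. \]
Thus, for small $s>0$, the nonincreasing function
\[ \Phi(s)=\sup\{u(P):P\in V,\ \sigma(P)\ge s\} \]
is finite and is $O(\log(1/s))$. By Theorem \ref{algebraic}(1) it is
semi-algebraic, so by Theorem \ref{algebraic}(2) it is bounded. Hence $u$ is
bounded on $V\cap\{\sigma>0\}$, and by density on all of $V$. This
contradiction completes the proof.
\end{proof}

\end{document}
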